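\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Distillability of pure entangled states from a finite number of copies of a mixed state is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finitely many copies of a mixed state yield a pure entangled state exactly when some tensor power of the state has a distillable subspace. We prove that no algorithm can decide whether such a power exists, even for rational density matrices on $\mathbb{C}^{59}\otimes\mathbb{C}^{90}$. The number of copies needed therefore has no computable bound. The same holds if the fidelity is only required to approach one at a fixed number of copies, for every entangled multipartite target, and for the GHZ state of seventeen parties holding one qubit each. The proof determines the optimal number of copies for an explicit family of states in terms of products of $3\times3$ matrices. In contrast, for two parties of whom one holds a qubit, two copies suffice whenever any finite number does.
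\end{abstract}

\maketitle

Entanglement distillation turns noisy shared states into pure entangled ones by local operations and classical communication (LOCC) \cite{bennett}. Every entangled state of two qubits can be distilled in the limit of many copies \cite{hor97}. With a finite supply, a pure output is usually impossible \cite{linden,kent}, although some states allow \emph{quasi-distillation}, in which the fidelity tends to one while the success probability tends to zero \cite{hor99}. Chen, Liang, Li and Huang \cite{cllh} showed that $n$ copies of a bipartite state $\sigma$ give a pure entangled state if and only if some local projection of $\sigma^{\otimes n}$ is pure and entangled. They called the corresponding subspace a \emph{distillable subspace} (DSS). Chen and Li \cite{chenli} extended this criterion to any number of parties. The criterion concerns one value of $n$ at a time and does not say how far one has to search. For two qubits, Jan\'e \cite{jane} showed that the search can stop at $n=2$. For distillation in the asymptotic sense, Watrous \cite{watrous} showed that arbitrarily many copies may have to be processed jointly. Wolf, Cubitt and P\'erez-Garc\'{\i}a \cite{wolf} asked which problems involving an unbounded number of copies are decidable. Undecidability is known when the operations come from a prescribed finite set \cite{wolf,eisert}, and when the tensor powers of a map are tested on a prescribed tensor network \cite{eyden}. Xiao \cite{xiao} recently proved that the quantum capacity is uncomputable, with the dimension as part of the input. To our knowledge, the decidability of distillation under unrestricted LOCC has remained open in both the finite-copy and the asymptotic setting.

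Here we settle the finite-copy problem. We first construct states whose range forces every successful protocol to link the copies into chains and rings. Along each chain or ring the protocol multiplies given $3\times3$ matrices, and it can succeed only if an entry or a trace of the product is zero. This gives the exact number of copies needed (Theorem 1). We then deduce undecidability for two parties (Theorem 2) and for more parties (Theorem 3). Lastly we extend the two-qubit solution to qubit--qudit states (Theorem 4) and discuss some examples.

Let Alice and Bob share $n$ copies of $\sigma$, and let $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$. Every pure entangled state can be filtered into $|\Phi\rangle$, so we take $|\Phi\rangle$ as the target. The successful output of an LOCC protocol is a mixture of normalized states of the form
\begin{equation}
\rho\propto(A\otimes B)\,\sigma^{\otimes n}(A\otimes B)^\dagger ,
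\label{filter}
\end{equation}
and one of these has fidelity at least that of the mixture. Conversely, after rescaling, any $A$ and $B$ can be applied as local filters. It is therefore enough to study (\ref{filter}), where $A$ and $B$ map onto qubits. The rows of $A$ and $B$ are linear forms, which we denote by $u$ and $v$.

\textbf{Definitions:} Let $n_e(\sigma)$ be the least $n$ for which some $A,B$ give $\rho=|\Phi\rangle\langle\Phi|$ with nonzero probability. This is the least $n$ for which $\sigma^{\otimes n}$ has a DSS. Let $n_q(\sigma)$ be the least $n$ for which some sequence of filters gives $\rho\to|\Phi\rangle\langle\Phi|$. Each number is $\infty$ if there is no such $n$. Clearly $n_q\le n_e$.

Our sufficient condition is a general form of the familiar two-copy parity check \cite{cllh,jane} and of the filter in Ref.~\cite{hor99}.

\textbf{Lemma 1:} Suppose that linear forms $u_0,u_1$ on $H_A^{\otimes t}$ and $v_0,v_1$ on $H_B^{\otimes t}$ satisfy, on the range of $\sigma^{\otimes t}$,
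\begin{equation}
u_0\otimes v_0=u_1\otimes v_1=:\lambda\neq0,\qquad u_0\otimes v_1=0 .
\label{tri}
\end{equation}
Then $n_q(\sigma)\le t$ and $n_e(\sigma)\le 2t$.

\textbf{Proof:} Take $A=\epsilon^{-1}|0\rangle u_0+|1\rangle u_1$ and $B=\epsilon|0\rangle v_0+|1\rangle v_1$. A vector $\gamma$ in the range is mapped to $\sqrt2\lambda(\gamma)|\Phi\rangle+O(\epsilon)$, which proves the first claim. On $2t$ copies take
\begin{align*}
A&=|0\rangle(u_0\otimes u_1)+|1\rangle(u_1\otimes u_0),\\
B&=|0\rangle(v_0\otimes v_1)+|1\rangle(v_1\otimes v_0).
\end{align*}
The $01$ and $10$ components both contain a factor $u_0\otimes v_1$. Hence $\gamma\otimes\gamma'$ is mapped to $\sqrt2\lambda(\gamma)\lambda(\gamma')|\Phi\rangle$. $\square$

We now describe the building block of our states. Fix
\begin{equation}
E=\begin{pmatrix}2&3&5\\7&11&13\\17&19&23\end{pmatrix}.
\end{equation}
Its entries are distinct primes, and $\det E=-78\ne0$. The indices $x,y,j,l$ run over $\{1,2,3\}$. A \emph{port} consists of a space $\mathbb{C}^7$ for Alice, with orthonormal basis $a_x,c_x,g$, and a space $\mathbb{C}^9$ for Bob, with orthonormal basis $b_x,f_x,h_x$. A port is either \emph{left} or \emph{right}. Put $\tilde E=E$ on a left port and $\tilde E=E^T$ on a right port. Write $c=c_1+c_2+c_3$ and $d_x=a_x-c$. On each port we define \emph{signals} $S$ and five families of \emph{tests}, with all values of the indices allowed:
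\begin{align*}
S:\quad& a_x\otimes b_x,\\
T_1:\quad& c_l\otimes(\tilde E_{x'l}\,b_x-\tilde E_{xl}\,b_{x'}),\\
T_2:\quad& d_x\otimes(b_x+f_x),\\
T_3:\quad& (a_x+g)\otimes f_{x'},\\
T_4:\quad& g\otimes(b_x+h_x),\\
T_5:\quad& (a_x+d_x)\otimes h_x .
\end{align*}
All of these are product vectors between Alice and Bob. The cycle $T_2,\dots,T_5$ is modelled on the domino states \cite{domino}. The next lemma makes the left and right tests mutually orthogonal, a device borrowed from zero-error superactivation \cite{duan,cch}.

\textbf{Lemma 2:} There are bilinear forms $\alpha$ and $\beta$, on Alice's and Bob's parts of a left and a right port, with $\alpha(a_x,a_y)=1$ and $\beta(b_x,b_y)=E_{xy}$, and with the following property. The form $\alpha\otimes\beta$ vanishes on every pair consisting of a left signal or test and a right signal or test, unless both are signals.

\textbf{Proof:} Set
\begin{gather*}
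\alpha(a_x,a_y)=1,\qquad \alpha(g,g)=-1,\\
\alpha(a_x,c_l)=\alpha(c_l,a_x)=\delta_{xl},\\
\beta(b_x,b_y)=-\beta(f_x,f_y)=-\beta(h_x,h_y)=E_{xy},
\end{gather*}
and let the forms vanish on all other pairs of basis vectors. Then $\alpha$ is symmetric, and
\[
\alpha(d_x,a_y)=0,\quad \alpha(d_x,d_y)=-1,\quad \alpha(d_x,c_l)=\delta_{xl}.
\]
Exchanging left and right only transposes $E$, so there are twenty unordered pairs of families to check. The form $\alpha$ vanishes on
\[
ST_2,\ ST_4,\ T_1T_1,\ T_1T_4,\ T_2T_3,\ T_2T_4,\ T_3T_3,\ T_4T_5,\ T_5T_5 .
\]
The form $\beta$ vanishes on
\[
ST_3,\ ST_5,\ T_1T_3,\ T_1T_5,\ T_2T_2,\ T_2T_5,\ T_3T_4,\ T_3T_5,\ T_4T_4 .
\]
Only $ST_1$ and $T_2T_1$ remain. Place $T_1$ on the right port. Then $\alpha$ gives $\delta_{xl}$, and for $x=l$ the form $\beta$ gives $E_{ly'}E_{ly}-E_{ly}E_{ly'}=0$. $\square$

To treat quasi-distillation we work with sequences of linear forms. We suppress the sequence index, and we pass to subsequences when needed. This is done only finitely many times.

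\textbf{Lemma 3:} Let $u,v$ be sequences of linear forms on Alice's and Bob's parts of one port. Suppose that $u\otimes v$ tends to zero on every test, and that $u(a_x)v(b_x)$ has a nonzero limit for some $x$. Then, along a subsequence, there is an $l$ such that for all $x'$
\begin{equation}
\frac{u(a_{x'})}{u(a_x)}\to1,\qquad
\frac{v(b_{x'})}{v(b_x)}\to\frac{\tilde E_{x'l}}{\tilde E_{xl}} .
\label{ratios}
\end{equation}

\textbf{Proof:} Rescale so that $u(a_x)=v(b_x)=1$. There are two cases.

(i) All $v(f_{x'})$ tend to zero. Then $T_2$ gives $u(d_x)\to0$, that is, $u(c)\to1$.

(ii) Some $v(f_{x'})$ stays away from zero. Then $T_3$ gives $u(a_{x''})+u(g)\to0$ for every $x''$. Hence $u(g)\to-1$, and all $u(a_{x''})$ tend to $1$. Now $T_4$ gives $v(h_x)\to-1$, and $T_5$ gives $u(c)\to2$.

In both cases some $u(c_l)$ stays away from zero, so $T_1$ gives the second limit in (\ref{ratios}). The first limit is already established in case (ii). In case (i), every $v(b_{x'}+f_{x'})$ now has a nonzero limit. Hence $T_2$ gives $u(d_{x'})\to0$, and so $u(a_{x'})\to1$. $\square$

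\textbf{Lemma 4:} Let $G$ be a nowhere vanishing function of finitely many variables in $\{1,2,3\}$, each designated left or right. Suppose that, as a function of any one left (right) variable with the others fixed, $G$ is proportional to a column (row) of $E$. Then there is a set of disjoint pairs, each consisting of a left variable $x$ and a right variable $y$, such that
\begin{equation}
G=\mathrm{const}\times\prod_{\text{pairs}}E_{xy}
\prod_{\text{unpaired }x}E_{x\,l}\prod_{\text{unpaired }y}E_{j\,y}.
\label{network}
\end{equation}
Here each unpaired variable has its own fixed index $l$ or $j$.

\textbf{Proof:} Call the number of the column or row the \emph{label} of the variable. It is a well-defined function of the other variables. Take two variables $x,y$ of any types and fix the rest. Let $\kappa(y)$ be the label of $x$, and let $\kappa'(x)$ be the label of $y$.

Suppose that $\kappa(y)\ne\kappa(y')$ for some $y,y'$. By symmetry we may assume that $x$ is left. For every $x\ne x'$,
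\[
\frac{G(x,y)G(x',y')}{G(x',y)G(x,y')}
=\frac{E_{x\kappa(y)}E_{x'\kappa(y')}}{E_{x'\kappa(y)}E_{x\kappa(y')}} .
\]
The right side is a reduced fraction whose four primes lie in rows $x$ and $x'$ of $E$. We can also compute the left side from $\kappa'$. If $y$ were a left variable, its primes would lie in rows $y$ and $y'$. This cannot hold for all three choices of $\{x,x'\}$. So $y$ is a right variable, and the primes lie in rows $\kappa'(x)$ and $\kappa'(x')$. Thus $\{\kappa'(x),\kappa'(x')\}=\{x,x'\}$ for all pairs, which forces $\kappa'(x)=x$. Exchanging the roles of the two variables gives $\kappa(y)=y$.

So, with the rest fixed, either both labels are constant, or the two variables have opposite types and each is the label of the other.

We claim that the second alternative persists when a third variable $z$ changes from $z_0$ to $z_1$. If not, the label of $x$ equals $y$ at $z_0$ and equals a constant $l$ at $z_1$. For each of the two values $y\ne l$, this label then depends on $z$, and so it equals $z$. Evaluating at $z_0$ gives $y=z_0$ for two different values of $y$, a contradiction.

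Hence every variable has either a constant label or a fixed partner, and being partners is mutual. The quotient of $G$ by the product in (\ref{network}) does not depend on any variable. $\square$

We can now define the states. Let $M=(M_1,\dots,M_r)$ be any list of complex $3\times3$ matrices. One copy of the system contains a left port, a right port and a few extra levels:
\[
H_A=(\mathbb{C}^7\otimes\mathbb{C}^7)\oplus\mathbb{C}^r,\qquad
H_B=(\mathbb{C}^9\otimes\mathbb{C}^9)\oplus\mathbb{C}^9 .
\]
Alice's extra levels are $\omega_1,\dots,\omega_r$, and we put $\omega=\sum_s\omega_s$. Bob's extra levels are $e_p$, where $p=(x,y)$. Write $a_p=a_x\otimes a_y$ and $b_p=b_x\otimes b_y$, with the left port first, and put
\begin{equation}
q_s=\sum_{x,y}(E^{-1}M_s)_{yx}\;b_x\otimes b_y .
\end{equation}
The following product vectors are called \emph{checks}:

(C1) a left signal or test tensored with a right signal or test, except when both are signals;

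(C2) $\omega_s\otimes q_s$, for $s=1,\dots,r$;

(C3) $a_p\otimes e_p$, for all $p$.

\noindent The \emph{generators} are the checks together with the nine entangled vectors
\begin{equation}
\varphi_p=a_p\otimes b_p+\omega\otimes e_p .
\label{phi}
\end{equation}
We call the two terms in (\ref{phi}) the \emph{halves} of $\varphi_p$. The state is
\begin{equation}
\sigma_M\propto\sum_{\text{generators }\gamma}|\gamma\rangle\langle\gamma| .
\end{equation}
It acts on $\mathbb{C}^{49+r}\otimes\mathbb{C}^{90}$, and it is rational if $M$ is.

For a nonempty sequence $w=(s_1,\dots,s_t)$ put $M_w=M_{s_1}\cdots M_{s_t}$. We say that $w$ is \emph{vanishing} if $\mathrm{tr}\,M_w=0$ or if $M_wE$ has a zero entry. Let $t(M)$ be the length of the shortest vanishing sequence, with $t(M)=\infty$ if there is none.

These quantities arise from (\ref{network}) as follows. Suppose that copy $i$ carries a left variable $x_i$, a right variable $y_i$ and an index $s_i$. Consider
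\begin{equation}
Z=\sum_{\{x_i,y_i\}}G\;\prod_i(E^{-1}M_{s_i})_{y_ix_i},
\label{Z}
\end{equation}
where $G$ has the form (\ref{network}). The pairs link the copies into disjoint chains and rings. Up to the constant in (\ref{network}), $Z$ is a product with one factor for each of them. Number the copies of a chain or ring so that $x_i$ is paired with $y_{i+1}$. A chain with end indices $j,l$ contributes
\[
\sum E_{jy_1}(E^{-1}M_{s_1})_{y_1x_1}E_{x_1y_2}\cdots E_{x_tl}=(M_wE)_{jl}.
\]
In the same way a ring contributes $\mathrm{tr}\,M_w$. Thus $Z=0$ exactly when one of these factors is zero.

\textbf{Theorem 1:} For every list $M$,
\begin{equation}
n_q(\sigma_M)=t(M),\qquad n_e(\sigma_M)=2\,t(M).
\end{equation}

\textbf{Proof:} A \emph{generator word} is a tensor product of generators, one for each copy. These words span the range of $\sigma_M^{\otimes n}$. A \emph{product word} is a tensor product of checks and halves, one for each copy. It is a product vector between Alice and Bob.

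We first prove the upper bounds. Let $w=(s_1,\dots,s_t)$ be vanishing, and arrange $t$ copies in the corresponding chain or ring. On each linked pair of ports use the forms $\alpha,\beta$ of Lemma 2. For a chain with $(M_wE)_{jl}=0$, use $\alpha(a_j,\cdot)$ and $\beta(b_j,\cdot)$ on the free right port. On the free left port use $\alpha(\cdot,a_l)$ and $\beta(\cdot,b_l)$. Let $u_1$ be the product of Alice's forms and $v_1$ the product of Bob's, both extended by zero to the extra levels.

Consider a configuration in which every port carries a signal or a test. By Lemma 2, $u_1\otimes v_1$ vanishes on it if there is at least one test. If there are only signals, with indices $\mathbf p=(p_1,\dots,p_t)$, the value is a function $G(\mathbf p)\neq0$ of the form (\ref{network}). Moreover $v_1(q_{s_1}\otimes\cdots\otimes q_{s_t})=Z=0$. Define
\[
u_0=\bigotimes_i\langle\omega_{s_i}|,\qquad
v_0=\sum_{\mathbf p}G(\mathbf p)\bigotimes_i\langle e_{p_i}| .
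\]
Both $u_0\otimes v_0$ and $u_1\otimes v_1$ vanish on every generator word that contains a check. Both take the value $G(\mathbf p)$ on $\bigotimes_i\varphi_{p_i}$. The only generator word on which $u_0\otimes v_1$ could be nonzero is $\bigotimes_i(\omega_{s_i}\otimes q_{s_i})$, and there its value is $Z=0$. So (\ref{tri}) holds, and Lemma 1 gives $n_q\le t$ and $n_e\le2t$.

For the lower bounds, suppose that a sequence of filters on $n$ copies gives $\rho\to|\Phi\rangle\langle\Phi|$. Exact distillation is the case of a constant sequence. We proceed in four steps.

\emph{Step 1: from filters to one product form.} Normalize the filters so that $\sum_\gamma\|(A\otimes B)\gamma\|^2=1$, where the sum runs over generator words. The component of each $(A\otimes B)\gamma$ orthogonal to $|\Phi\rangle$ then tends to zero. Each generator word is a sum of at most $2^n$ product words. Hence there is a product word $\pi$ for which the two-qubit product vector $(A\otimes B)\pi$ has norm bounded away from zero.

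The three product forms
\[
\langle01|,\qquad\langle10|,\qquad(\langle0|+\langle1|)\otimes(\langle0|-\langle1|)
\]
have the common kernel $\mathbb{C}|\Phi\rangle$, which contains no nonzero product vector. By compactness, one of them stays away from zero on $(A\otimes B)\pi$. Compose it with $A\otimes B$. This gives forms $u\otimes v$ that tend to zero on all generator words and stay away from zero on $\pi$.

Divide $u\otimes v$ by its largest modulus on product words, and pass to a subsequence on which its values on all product words converge. It still tends to zero on generator words. Call a product word \emph{live} if the limit on it is nonzero. At least one word is live.

\emph{Step 2: removing checks.} Choose a live word with as many checks as possible. At the positions of these checks, insert their Alice and Bob factors into $u$ and $v$. We obtain forms on the remaining copies, again called $u$ and $v$, with three properties:

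(a) $u\otimes v$ tends to zero on every generator word;

(b) no product word that contains a check is live;

(c) some word of halves is live.

\noindent Property (a) holds because the inserted checks are generators, and (b) holds by maximality. By (a) and (c), at least one copy remains.

Fix the indices $p_i$ of the live word in (c). For a set $C$ of the remaining copies, let $W_C$ be the word with $\omega\otimes e_{p_i}$ at $i\in C$ and $a_{p_i}\otimes b_{p_i}$ elsewhere. Let $U_C$ and $V_C$ be the values of $u$ and $v$ on its Alice and Bob factors. Applying (a) to $\bigotimes_i\varphi_{p_i}$ gives
\[
\sum_CU_CV_C\to0 .
\]
So there are two different live words $W_C$ and $W_{C'}$. Name them so that $|U_C/U_{C'}|$ stays away from zero, and put $D=C\setminus C'$. We will show that $|D|\ge t(M)$.

\emph{Step 3: a vanishing amplitude.} In $U_C$, expand $\omega=\sum_s\omega_s$ at each position in $D$. This writes $U_C$ as a sum of $r^{|D|}$ terms. One of them, $U'$, satisfies $|U'|\ge r^{-|D|}|U_C|$. Let $(s_i)_{i\in D}$ be its indices, which we may take to be constant along the sequence. Consider the product word
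\[
\begin{cases}
\omega_{s_i}\otimes q_{s_i}& i\in D,\\
a_{p_i}\otimes e_{p_i}& i\in C'\setminus C,\\
\omega\otimes e_{p_i}& i\in C\cap C',\\
a_{p_i}\otimes b_{p_i}&\text{otherwise.}
\end{cases}
\]
The value of $u\otimes v$ on it is $U'V'$. Here $V'$ is obtained from $V_{C'}$ by replacing $b_{p_i}$ with $q_{s_i}$ for $i\in D$. Since $C\ne C'$, the word contains a check, and (b) gives $U'V'\to0$. On the other hand, $U_{C'}V_{C'}$ has a nonzero limit, and $|U'/U_{C'}|$ stays away from zero. Therefore
\begin{equation}
V'/V_{C'}\to0 .
\label{small}
\end{equation}
In particular $D$ is not empty, since otherwise $V'=V_{C'}$.

\emph{Step 4: the chains and rings.} Insert the factors of $W_{C'}$ into $u$ and $v$ at all positions outside $D$. This gives forms $\bar u,\bar v$, which we restrict to the $2|D|$ ports in $D$. The configuration of signals $(p_i)_{i\in D}$ is live, because it corresponds to $W_{C'}$. A configuration with one test and otherwise only signals contains a check of type (C1), so by (b) it is not live.

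We can therefore apply Lemma 3 to any one port of a live configuration of signals. It shows that changing the signal at that port gives another live configuration. It also shows that the limiting ratios of $\bar v$ are those of a column of $\tilde E$. Repeating this argument, we find that all configurations of signals are live, and that
\[
G(\mathbf p')=\lim\ \bar v\Big(\bigotimes_{i\in D}b_{p'_i}\Big)\Big/V_{C'}
\]
exists, is nowhere zero, and satisfies the hypothesis of Lemma 4. So $G$ has the form (\ref{network}).

Expanding each $q_{s_i}$ shows that the limit of $V'/V_{C'}$ is the number $Z$ of (\ref{Z}). By (\ref{small}), $Z=0$. Hence a chain or ring inside $D$ carries a vanishing sequence, and $n\ge|D|\ge t(M)$. This proves $n_q\ge t(M)$.

For exact distillation all the sequences are constant, so $U_C$ and $U_{C'}$ are nonzero constants. Steps 3 and 4 then also apply with $C$ and $C'$ exchanged. The disjoint sets $C\setminus C'$ and $C'\setminus C$ each have at least $t(M)$ elements. Thus $n_e\ge2t(M)$. $\square$

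To turn Theorem 1 into an undecidability result we use the Post correspondence problem. An instance consists of pairs of strings $(P_s,R_s)$ over a two-letter alphabet. For a sequence $w$ of indices, let $P_w$ and $R_w$ be the concatenations. The question is whether $P_w=R_w$ for some nonempty $w$. Neary proved that this is undecidable for five pairs \cite{neary,halava}. We encode strings in matrices by Paterson's method \cite{paterson}. A parity argument then excludes all unwanted zeros.

\textbf{Theorem 2:} No algorithm decides, for a rational density matrix $\sigma$ on $\mathbb{C}^{59}\otimes\mathbb{C}^{90}$, whether $\sigma^{\otimes n}$ has a DSS for some $n$. This remains true under the promise that $n_e(\sigma)$ and $n_q(\sigma)$ are both finite or both infinite. Furthermore, neither number is bounded, where it is finite, by a computable function of $\sigma$.

\textbf{Proof:} Take an instance with five pairs over the alphabet $\{2,3\}$. Add five more pairs, $P_{s+5}=1P_s$ and $R_{s+5}=R_s$, where $1$ is a new letter. The instance has a solution if and only if
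\begin{equation}
P_w=1R_w
\label{pcp}
\end{equation}
for some nonempty sequence $w$ over $\{1,\dots,10\}$. Indeed, adding $5$ to the first index of a solution gives (\ref{pcp}). Conversely, deleting the only letter $1$ from both sides of (\ref{pcp}) gives a solution.

For a string $P$ over $\{1,2,3\}$, let $|P|$ be its length, and let $[P]$ be twice the integer with base-5 digits $P$. The map $P\mapsto[P]$ is injective, and $[PP']=5^{|P'|}[P]+[P']$. Put
\[
N_s=\begin{pmatrix}5^{|R_s|}&0&0\\0&5^{|P_s|}&0\\{[R_s]}&[P_s]&1\end{pmatrix},\qquad
K=\begin{pmatrix}2&0&1\\9&2&0\\22&5&0\end{pmatrix}.
\]
With $\xi=(2,0,1)$ and $\eta=(1,-1,0)^T$, induction on the length of $w$ gives
\[
\xi N_w\eta=[1R_w]-[P_w].
\]
The matrix $K$ has determinant $1$. Its first row is $\xi$, and $K\eta=(2,7,17)^T$ is the first column of $E$. So the integer matrices $M_s=KN_sK^{-1}$ satisfy
\[
(M_wE)_{11}=[1R_w]-[P_w].
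\]
Every $N_s$ is the identity modulo $2$, and hence so is every $M_w$. It follows that $\mathrm{tr}\,M_w$ is odd, and that all entries of $M_wE$ other than the $(1,1)$ entry are odd. Thus $w$ is vanishing exactly when (\ref{pcp}) holds.

The state $\sigma_M$, with $r=10$, can be computed from the instance. By Theorem 1, $n_e$ and $n_q$ are both finite if the instance has a solution, and both infinite otherwise. This proves the first two claims. A computable bound on $n_e$ or $n_q$ would bound the length of the shortest solution. A finite search would then decide the Post correspondence problem. $\square$

The result carries over to the multipartite setting of Ref.~\cite{chenli}.

\textbf{Theorem 3:} (i) Fix any entangled pure state $|\Psi\rangle$ of two or more parties. It is undecidable whether finitely many copies of a given rational state can be converted into $|\Psi\rangle$ by LOCC with nonzero probability. The input dimensions can be fixed.

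(ii) For seventeen parties, with the GHZ state as target, this is undecidable even if each party holds a single qubit of each copy.

\textbf{Proof:} Let $\sigma$ be a state as in Theorem 2.

(i) Number the parties so that $|\Psi\rangle$ is entangled between party 1 and the rest. Give $\sigma$ to parties 1 and 2, and give party 2 a Bell pair with each further party. If $n_e(\sigma)<\infty$, finitely many copies provide any required number of Bell pairs between party 2 and every other party. Party 2 can then prepare $|\Psi\rangle$ and distribute it by teleportation. Conversely, suppose that $|\Psi\rangle$ can be obtained. Merging all parties except the first gives a bipartite protocol that distills a pure entangled state from copies of $\sigma$.

(ii) Embed $H_A$ in six qubits $\mathcal A$ and $H_B$ in seven qubits $\mathcal B$. Add four flag qubits $F_1,\dots,F_4$. Let $|\chi\rangle$ be the normalized product of $|11\rangle_{F_1F_2}$, the GHZ state on $\mathcal B$, and
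\[
|000000\rangle_{\mathcal A}|01\rangle_{F_3F_4}+|111111\rangle_{\mathcal A}|10\rangle_{F_3F_4}.
\]
Let $|\chi'\rangle$ be the same state with $F_1F_2$ and $F_3F_4$ exchanged. Define
\[
\tau=\tfrac13\big(\sigma\otimes|0000\rangle\langle0000|+|\chi\rangle\langle\chi|+|\chi'\rangle\langle\chi'|\big).
\]
The outcome $11$ on $F_1F_2$ heralds $|\chi\rangle$, and the outcome $11$ on $F_3F_4$ heralds $|\chi'\rangle$. These states supply Bell pairs that connect all parties within $\mathcal AF_1\cdots F_4$, and all parties within $\mathcal B$. The outcome $0000$ heralds $\sigma$. If $n_e(\sigma)<\infty$, the parties can use teleportation to distill Bell pairs between the two groups, and then to distribute a GHZ state. Conversely, $\tau$ can be prepared from $\sigma$ by LOCC between the two groups. So obtaining the GHZ state implies $n_e(\sigma)<\infty$. $\square$

None of this can happen for two parties if one of them holds a qubit. The following extends the two-qubit criterion of Ref.~\cite{jane}.

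\textbf{Theorem 4:} Let $\sigma$ act on $\mathbb{C}^2\otimes\mathbb{C}^N$. If its range is spanned by product vectors, then $n_q=n_e=\infty$. Otherwise $n_q=1$ and $n_e\le2$.

\textbf{Proof:} Let $\mathcal R$ be the range. In the first case, $\sigma$ lies between two positive multiples of a separable state $\sigma'$. If the filtered copies of $\sigma$ tended to $|\Phi\rangle$, so would the filtered copies of $\sigma'$, which is impossible.

In general, the maps $L_u:v\mapsto(u\otimes v)|_{\mathcal R}$ form a matrix pencil. By Kronecker's theorem \cite{gantmacher}, it is a direct sum of blocks of three kinds:

(1) square Jordan blocks;

(2) blocks from $\mathbb{C}^m$ to $\mathbb{C}^{m+1}$, given by multiplying polynomials of degree less than $m$ by a linear polynomial $u$;

(3) transposes of the blocks in (2).

\noindent Take a Jordan block of size at least two, or a block of kind (3) with $m\ge1$. Each has a basis $u_0,u_1$ and vectors $v_0,v_1$ with $L_{u_0}v_1=0$ and $L_{u_0}v_0=L_{u_1}v_1\ne0$. This is (\ref{tri}) with $t=1$, so Lemma 1 applies.

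Suppose that no such block occurs. The decomposition splits $\mathcal R$ into a direct sum with one summand for each block. A Jordan block of size one contributes a product vector, and a block of kind (3) with $m=0$ contributes nothing. A block of kind (2) contributes the span of the evaluations of the product polynomial at points, and these are product vectors. So $\mathcal R$ is spanned by product vectors. $\square$

We next give two examples that show what collective operations can do. Let $N(\delta)$ be the $3\times3$ identity matrix with an extra entry $\delta$ in position $(3,1)$, and put $M(\delta)=KN(\delta)K^{-1}$. Take each $\delta$ to be rational, with even numerator and odd denominator. The parity argument of Theorem 2 still applies. It shows that a product $M(\delta_1)\cdots M(\delta_t)$ is vanishing exactly when $2+\sum_i\delta_i=0$.

For odd $t$, the single matrix $M(-2/t)$ therefore gives a state on $\mathbb{C}^{50}\otimes\mathbb{C}^{90}$ with $n_e=2t$. Its first $2t-1$ tensor powers have no DSS.

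The matrices $M(4)$ and $M(-6)$ give two states with $n_q=\infty$, so no finite number of copies of either one yields a pure entangled state. However, $2+4-6=0$, and the construction in Theorem 1 works equally well when different copies carry different matrices. Two copies of each state thus yield an exact Bell pair. Finite-copy distillability can therefore be superactivated, which is impossible for two-qubit states \cite{jane}.

Finally, we comment on the practical meaning and the limits of these results. When a protocol for $\sigma_M$ exists, it needs only one filter on each side and a comparison of the outcomes. The obstacle is to know how many copies the filters must act on. This obstacle is unrelated to bound entanglement, because every $\sigma_M$ is distillable in the asymptotic sense. To see this, choose a form $v_1$ on Bob's ports with $v_1(q_1)=0$ and $v_1(b_p)\ne0$ for some $p$. Filter one copy with $u_0=\langle\omega_1|$, $u_1=\langle a_p|$, $v_0=\langle e_p|$ and $v_1$. The resulting two-qubit state has no population in $|01\rangle$, but it has a nonzero coherence between $|00\rangle$ and $|11\rangle$. Its partial transpose is therefore not positive, and it is distillable \cite{hor97}. Our theorems do not decide whether asymptotic distillability is decidable, or whether the distillable entanglement is computable \cite{lami}. We have also not tried to minimize the dimensions, and the smallest local dimension at which undecidability sets in remains open.

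In summary, the DSS criterion cannot be completed to an algorithm that decides finite-copy distillability. For an explicit family of states, the least number of copies is twice the length of the shortest vanishing matrix product, and quasi-distillation needs exactly half as many. Both tasks are consequently undecidable in a fixed bipartite dimension, and exact distillation is undecidable for every entangled multipartite target. For qubit--qudit states, two copies always settle the question.

\begin{thebibliography}{99}
\bibitem{bennett} C. H. Bennett, G. Brassard, S. Popescu, B. Schumacher, J. A. Smolin, and W. K. Wootters, Phys. Rev. Lett. \textbf{76}, 722 (1996).
\bibitem{hor97} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. Lett. \textbf{78}, 574 (1997).
\bibitem{linden} N. Linden, S. Massar, and S. Popescu, Phys. Rev. Lett. \textbf{81}, 3279 (1998).
\bibitem{kent} A. Kent, Phys. Rev. Lett. \textbf{81}, 2839 (1998).
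\bibitem{hor99} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. A \textbf{60}, 1888 (1999).
\bibitem{cllh} P.-X. Chen, L.-M. Liang, C.-Z. Li, and M.-Q. Huang, arXiv:quant-ph/0110045.
\bibitem{chenli} P.-X. Chen and C.-Z. Li, arXiv:quant-ph/0311095.
\bibitem{jane} E. Jan\'e, arXiv:quant-ph/0205107.
\bibitem{watrous} J. Watrous, Phys. Rev. Lett. \textbf{93}, 010502 (2004).
\bibitem{wolf} M. M. Wolf, T. S. Cubitt, and D. P\'erez-Garc\'{\i}a, arXiv:1111.5425.
\bibitem{eisert} J. Eisert, M. P. M\"uller, and C. Gogolin, arXiv:1111.3965.
\bibitem{eyden} M. van der Eyden, T. Netzer, and G. De las Cuevas, arXiv:2110.02113.
\bibitem{xiao} M. Xiao, arXiv:2612.19998.
\bibitem{domino} C. H. Bennett \emph{et al.}, Phys. Rev. A \textbf{59}, 1070 (1999).
\bibitem{duan} R. Duan, arXiv:0906.2527.
\bibitem{cch} T. S. Cubitt, J. Chen, and A. W. Harrow, arXiv:0906.2547.
\bibitem{neary} T. Neary, in \emph{STACS 2015}, LIPIcs Vol.~30, pp.~649--661.
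\bibitem{halava} V. Halava, arXiv:2611.29559, gives a detailed verification of Ref.~\cite{neary}.
\bibitem{paterson} M. S. Paterson, Stud. Appl. Math. \textbf{49}, 105 (1970).
\bibitem{gantmacher} F. R. Gantmacher, \emph{The Theory of Matrices}, Vol.~2 (Chelsea, New York, 1959), Chap.~XII.
\bibitem{lami} L. Lami, arXiv:2610.12454.
\end{thebibliography}

\end{document}
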